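\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\qed{\hfill$\square$\par\medskip}

\title{Compact composition operators on Hardy-Orlicz spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{Lef\`evre, Li, Queff\'elec and
Rodr\'{\i}guez-Piazza characterized the compact composition operators on an
arbitrary Hardy-Orlicz space by the size of the pull-back measure on Carleson
windows. We give a short proof of their theorem, and of the homogeneity
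property of pull-back measures on which it was based. Both follow from the
sub-mean value inequality for one explicit function. We use no maximal
function, no Carleson embedding theorem and no counting function.}
\medskip

\noindent{\bf Mathematics Subject Classification.} Primary: 47B33 --
Secondary: 30H10; 46E30
\smallskip

\noindent{\bf Key-words.} \emph{Carleson window -- composition operator --
Hardy-Orlicz space -- pull-back measure -- subharmonic function}

\section{Introduction}

Let $\phi$ be an analytic self-map of the unit disk $\D$, and let
$C_\phi f=f\circ\phi$. Denote by $\mu$ the image, under the boundary function
$\phi^*$, of the normalized Lebesgue measure $m$ of $\T=\partial\D$. For
$\xi\in\T$ and $0<h<1$, put
\begin{align*}
W(\xi,h)&=\{z\in\overline\D\,;\ |z|>1-h,\ |\arg(z\bar\xi)|<h\},
&\rho(h)&=\sup_{\xi\in\T}\mu\big(W(\xi,h)\big),\\
S(\xi,h)&=\{z\in\overline\D\,;\ |z-\xi|<h\},
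&u_{\xi,h}(z)&=\Big(\frac{h}{1-(1-h)\bar\xi z}\Big)^2 .
\end{align*}
B.~MacCluer \cite{McC} proved that $C_\phi$ is compact on $H^2$ exactly when
$\rho(h)=o(h)$. P.~Lef\`evre, D.~Li, H.~Queff\'elec and
L.~Rodr\'{\i}guez-Piazza found the corresponding criterion for all the
Hardy-Orlicz spaces $H^\Psi$.

\begin{theorem}[\cite{LLQR}, Theorems 4.18 and 4.20]\label{main}
For every Orlicz function $\Psi$ and every analytic $\phi\colon\D\to\D$, the
following are equivalent:
\begin{itemize}
\item[\rm(a)] $C_\phi\colon H^\Psi\to H^\Psi$ is compact;
\item[\rm(b)] $\Psi^{-1}(1/h)\,\sup_{\xi\in\T}\|C_\phi u_{\xi,h}\|_\Psi\to0$
as $h\to0$;
\item[\rm(c)] for every $A>0$, $\ \rho(h)\,\Psi\big(A\Psi^{-1}(1/h)\big)\to0$
as $h\to0$.
\end{itemize}
\end{theorem}

The difficult implication is (c)~$\Rightarrow$~(a), whose analogue for general
measures is false. In \cite{LLQR} it is obtained from an Orlicz version of
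Carleson's embedding theorem and from the following property of pull-back
measures, stated there with an unspecified constant.

\begin{theorem}[\cite{LLQR}, Theorem 4.19]\label{homog}
For every analytic $\phi\colon\D\to\D$, every $\xi\in\T$, $0<h<1-|\phi(0)|$
and $0<\eps<1$, one has
\[
\mu\big(S(\xi,\eps h)\big)\le 12\,\eps\,\mu\big(S(\xi,h)\big).
\]
\end{theorem}

The original proof of Theorem~\ref{homog} combines Kolmogorov's weak type
inequality, a localization by conformal mapping, two maximal functions and a
covering lemma. A Calder\'on-Zygmund argument gives its weighted Bergman
counterpart \cite{LQR}. The closest later work concerns the Nevanlinna counting
function $N_\phi$. The same four authors showed in \cite{LLQR-N}, by Stanton's
formula, that $\rho(h)$ and $\sup_{|w|\ge1-h}N_\phi(w)$ are equivalent, and they
restated Theorem~\ref{main} in terms of $N_\phi$. Shorter proofs of this
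equivalence are due to O.~El-Fallah and K.~Kellay \cite{EK} and to Y.-X.~Gao,
Y.~Liang and Z.-H.~Zhou \cite{GLZ}. Since $N_\phi$ has the sub-mean value
property, this offers another approach to homogeneity, but one has then to pass
from $\mu$ to $N_\phi$ and back.

We shall work with $\mu$ alone. An explicit subharmonic function shows that the
mean of the Poisson kernel over $S(\xi,h)$, with respect to $\mu$, is $O(1/h)$,
in spite of the pole at $\xi$. This estimate (Lemma~\ref{key}) gives
Theorem~\ref{homog} at once. It also allows us to replace the embedding theorem
by Fubini's theorem, so that Theorem~\ref{main} is proved directly, without
using Theorem~\ref{homog}.

Several ingredients are borrowed. Proving an inequality for analytic functions
with a specially chosen subharmonic function is the method of S.~Pichorides
\cite{Pi} and M.~Ess\'en \cite{Es}, and $\mu$ is already tested against
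subharmonic functions in \cite{LLQR-N}. The study of $C_\phi$ through the
Poisson kernel goes back to D.~Sarason \cite{Sa}. From \cite{LLQR} we take the
normalization $(1-\phi)/h$, the easy implications
(a)~$\Rightarrow$~(b)~$\Rightarrow$~(c), and the idea of confining the level
sets of $f\in H^\Psi$ to thin annuli. No result of that paper is assumed.

Section 2 collects classical facts. Section 3 contains the estimates on $\mu$
and the proof of Theorem~\ref{homog}. In Section 4 we prove Theorem~\ref{main},
and then deduce from it the results of \cite{LLQR} on weak compactness and
order boundedness for rapidly growing $\Psi$.

\section{Notation}

\subsection{Hardy-Orlicz spaces}

An \emph{Orlicz function} is here any convex, strictly increasing
$\Psi\colon[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$. Thus $\Psi(t)/t$ is
non-decreasing, and $\Psi(ct)\le c\Psi(t)$ for $0\le c\le1$. The space $H^\Psi$
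consists of the $f\in H^1$ for which
\[
\|f\|_\Psi=\inf\Big\{C>0\,;\ \int_\T\Psi(|f^*|/C)\,dm\le1\Big\}
\]
is finite. By Littlewood's subordination principle, $C_\phi$ is bounded on it.

Let
\[
P(z,\xi)=\frac{1-|z|^2}{|\xi-z|^2}=2\re\frac1{1-\bar\xi z}-1
\qquad(z\in\D,\ \xi\in\T)
\]
be the Poisson kernel. Every non-zero $f\in H^1$ has $f^*\neq0$ almost
everywhere, and $\log|f(z)|\le\int_\T\log|f^*|\,P(z,\cdot)\,dm$ (\cite{Ga},
Chapter~II, Theorem~4.1). Jensen's inequality then gives, for $t>0$,
\begin{align}
\log^+\frac{|f(z)|}{t}&\le\int_\T\log^+\frac{|f^*(\xi)|}{t}\,P(z,\xi)\,dm(\xi),
\label{logplus}\\
\Psi(|f(z)|)&\le\int_\T\Psi(|f^*(\xi)|)\,P(z,\xi)\,dm(\xi).\label{jensen}
\end{align}
In particular,
\begin{equation}\label{growth}
\|f\|_\Psi\le1\quad\Longrightarrow\quad\Psi(|f(z)|)\le\frac2{1-|z|}\,.
\end{equation}

By \eqref{jensen} and Fatou's lemma, an analytic function $f$ is in the unit
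ball of $H^\Psi$ if and only if $\int_\T\Psi(|f(r\zeta)|)\,dm(\zeta)\le1$ for
all $r<1$. With \eqref{growth} and Montel's theorem, this shows that the ball
is compact for locally uniform convergence. Since norm convergence implies
pointwise convergence, we get the usual criterion: \emph{$C_\phi$ is compact if
and only if $\|C_\phi f_n\|_\Psi\to0$ for every sequence $(f_n)$ of the unit
ball which tends to $0$ locally uniformly.}

\subsection{Carleson windows}

If $z\in\overline\D$ and $\theta=|\arg(z\bar\xi)|\in[0,\pi]$, then
\[
\theta/\pi\le\min(1,2\theta/\pi)\le|z-\xi|\le1-|z|+\theta .
\]
Hence $W(\xi,h)\subseteq S(\xi,2h)$ and $S(\xi,h)\subseteq W(\xi,2h)$ for
$h<1/2$. Moreover, at most $5/h$ windows of size $h$ are needed to cover
$\{1-h<|z|\le1\}$, so that
\begin{equation}\label{cover}
m(|\phi^*|>1-h)\le5\rho(h)/h .
\end{equation}

\section{Estimates for the pull-back measure}

The only property of $\mu$ needed for Theorem~\ref{main} is the following.

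\begin{proposition}\label{annulus}
For every $\xi\in\T$ and $0<h<(1-|\phi(0)|)/4$, one has
\[
\int_{\{1-h<|z|<1\}}P(z,\xi)\,d\mu(z)\le72\,\frac{\rho(4h)}h\,.
\]
\end{proposition}

Both this proposition and Theorem~\ref{homog} come from the next lemma.

\begin{lemma}\label{key}
Let $F$ be a bounded analytic function on $\D$ with $\re F>0$ and
$|F(0)|\ge1$. Then
\[
\int_{\{|F^*|<1\}}\re\frac1{F^*}\,dm\le6\,m(|F^*|<1).
\]
\end{lemma}

\noindent{\bf Proof.} For $\re w\ge0$, $w\ne0$, set
\begin{equation}\label{H}
H(w)=\re\Big(5\,\frac{1-w}{1+w}+w-\frac1w\Big)
=(1-|w|^2)\Big(\frac5{|1+w|^2}-\re\frac1w\Big),
\end{equation}
and let $s(w)=H(w)$ if $|w|<1$, and $s(w)=0$ if $|w|\ge1$.

When $|w|=1$, the last factor in \eqref{H} is at least $5/4-1>0$. Therefore
$s=\max(H,0)$ near each point of the half-circle $|w|=1$. It follows that $s$
is continuous, and that it is subharmonic in $\{\re w>0\}$, being harmonic off
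that half-circle. As $|1-w|\le|1+w|$, the first expression in \eqref{H} gives
\[
s(w)\le6-\re\frac1w\le6\qquad\text{for }|w|<1 .
\]
Now $s\circ F$ is subharmonic, is bounded above, and vanishes at $0$. Since
$F^*\ne0$ almost everywhere, the sub-mean value inequality and Fatou's lemma
yield
\[
0\le\limsup_{r\to1}\int_\T s\big(F(r\zeta)\big)\,dm(\zeta)
\le\int_\T s(F^*)\,dm
\le\int_{\{|F^*|<1\}}\Big(6-\re\frac1{F^*}\Big)\,dm ,
\]
which is the lemma.\qed

\noindent{\bf Proof of Theorem \ref{homog}.} We may assume $\eps\le1/2$. Let
$v=(1-\bar\xi\phi)/h$ and $F=\eps+v$. Since $\re v>0$, one has $|F|\ge|v|$.
Hence $|F(0)|\ge1$, and $m(|F^*|<1)\le m(|v^*|<1)=\mu(S(\xi,h))$. On the set
$\{|v^*|<\eps\}$, whose measure is $\mu(S(\xi,\eps h))$, one has
$|F^*-\eps|<\eps$. This implies $|F^*|<1$ and $\re(1/F^*)>1/(2\eps)$. By
Lemma~\ref{key},
\[
\frac1{2\eps}\,\mu\big(S(\xi,\eps h)\big)\le6\,\mu\big(S(\xi,h)\big),
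\]
as announced.\qed

\noindent{\bf Proof of Proposition \ref{annulus}.} Split the annulus into the
sets $E_j$, $j\ge0$, on which $jh\le|\arg(z\bar\xi)|<(j+1)h$.

One has $E_0\subseteq S(\xi,2h)$ and $P(z,\xi)\le2\re\big(1/(1-\bar\xi z)\big)$.
So Lemma~\ref{key}, applied to $F=(1-\bar\xi\phi)/(2h)$, gives
\[
\int_{E_0}P(z,\xi)\,d\mu(z)\le\frac6h\,\mu\big(S(\xi,2h)\big)
\le\frac6h\,\rho(4h).
\]
For $j\ge1$, the set $E_j$ is covered by two windows of size $h$, and on it
$P(z,\xi)\le2h/(jh/\pi)^2$. These sets therefore contribute at most
\[
\sum_{j\ge1}\frac{2\pi^2}{j^2h}\cdot2\rho(h)=\frac{2\pi^4}3\,\frac{\rho(h)}h
\le65\,\frac{\rho(4h)}h\,.
\]
Adding the two estimates ends the proof.\qed

\section{Compactness of composition operators}

\subsection{Proof of Theorem \ref{main}}

(a) $\Rightarrow$ (b). Put $f_{\xi,h}=\Psi^{-1}(1/h)\,u_{\xi,h}$. One has
$|u_{\xi,h}|\le1$ and, by Parseval's formula, $\|u_{\xi,h}\|_1=h/(2-h)\le h$.
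By convexity,
\begin{equation}\label{test}
\int_\T\Psi(c\,|f_{\xi,h}|)\,dm\le h\,\Psi\big(c\,\Psi^{-1}(1/h)\big)
\qquad(c>0).
\end{equation}
With $c=1$, we get $\|f_{\xi,h}\|_\Psi\le1$. Since $\Psi^{-1}(1/h)=O(1/h)$, one
has $|f_{\xi,h}(z)|\le Ch/(1-|z|)^2$, with $C$ independent of $\xi$. The
compactness criterion now gives (b).
\medskip

(b) $\Rightarrow$ (c). Let $A>0$ and $0<\delta<1$. For small $h$ and all $\xi$,
one has $\|C_\phi f_{\xi,h}\|_\Psi\le\delta/(9A)$. As $f_{\xi,h}$ is continuous
on $\overline\D$, convexity gives $\int\Psi(9A|f_{\xi,h}|)\,d\mu\le\delta$. On
$W(\xi,h)$ one has $|1-(1-h)\bar\xi z|\le|\xi-z|+h<3h$, that is,
$9|u_{\xi,h}|>1$. Hence $\rho(h)\,\Psi\big(A\Psi^{-1}(1/h)\big)\le\delta$.
\medskip

(c) $\Rightarrow$ (a). Taking $A=1$ in (c) gives $\rho(h)=o(h)$, so
$|\phi^*|<1$ almost everywhere, by \eqref{cover}. Thus $\mu$ is carried by
$\D$, and $(f\circ\phi)^*=f\circ\phi^*$ almost everywhere for every
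$f\in H^\Psi$.

Fix $A>0$ and put $B=\e^2A$. Since $t\le8\,\Psi^{-1}(\Psi(t)/8)$, condition (c),
used with the constant $8B$, provides a $T>0$ such that, for all $t\ge T$,
\begin{equation}\label{choice}
\frac8{\Psi(t)}<1-|\phi(0)|\qquad\text{and}\qquad
\Psi(Bt)\,\rho\Big(\frac8{\Psi(t)}\Big)\le\frac1{72}\,.
\end{equation}

Let $\|f\|_\Psi\le1$, $t\ge T$ and $h=2/\Psi(t)$. By \eqref{growth}, the
function $\log^+(|f|/t)$ vanishes for $|z|\le1-h$. Integrate \eqref{logplus}
over $\{1-h<|z|<1\}$ with respect to $\mu$. Fubini's theorem,
Proposition~\ref{annulus} and \eqref{choice} give
\begin{equation}\label{level}
\begin{split}
\mu(|f|>\e t)\le\int_\D\log^+\frac{|f|}t\,d\mu
&\le72\,\frac{\rho(4h)}h\int_\T\log^+\frac{|f^*|}t\,dm\\
&\le\frac{\Psi(t)}{2\,\Psi(Bt)}\int_\T\log^+\frac{|f^*|}t\,dm .
\end{split}
\end{equation}
We integrate this in $t$ by means of two inequalities, valid for $x>0$:
\begin{equation}\label{elem}
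\Psi(Ax)\le\int_0^{x/\e}\frac{\Psi(Bt)}t\,dt,
\qquad
\int_0^x\frac{\Psi(t)}t\,\log\frac xt\,dt\le\Psi(x).
\end{equation}
For the first, keep only $x/\e^2\le t\le x/\e$. For the second, use
$\Psi(t)/t\le\Psi(x)/x$ and $\int_0^x\log(x/t)\,dt=x$. By the first inequality,
\[
\int_\D\Psi(A|f|)\,d\mu\le\int_0^\infty\frac{\Psi(Bt)}t\,\mu(|f|>\e t)\,dt .
\]
By \eqref{level} and the second one, the part $t\ge T$ of the last integral is
at most $\frac12\int_\T\Psi(|f^*|)\,dm\le\frac12$. Therefore
\[
\int_\T\Psi\big(A|f\circ\phi^*|\big)\,dm
\le\frac12+\frac{\Psi(BT)}T\int_0^T\mu(|f|>\e t)\,dt
\le\frac12+\frac{\Psi(BT)}T\int_\D\min(|f|,T)\,d\mu .
\]
Let now $(f_n)$ be a sequence of the unit ball tending to $0$ locally
uniformly. For $f=f_n$, the last integral tends to $0$ by dominated
convergence. Hence $\|C_\phi f_n\|_\Psi\le1/A$ for large $n$. As $A$ is
arbitrary, $C_\phi$ is compact.\qed

\subsection{Some consequences}

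Following \cite{LLQR}, write $\Psi\in\Delta^0$ if
$\Psi(\beta x)/\Psi(x)\to\infty$ as $x\to\infty$ for some $\beta>1$, and
$\Psi\in\Delta^2$ if $\Psi(x)^2\le\Psi(\alpha x)$ for some $\alpha>1$ and all
large $x$. The second condition implies the first.

\begin{corollary}[\cite{LLQR}, Theorem 4.21, 1)]\label{weak}
If $\Psi\in\Delta^0$, every weakly compact composition operator on $H^\Psi$ is
compact.
\end{corollary}

\noindent{\bf Proof.} We check (b). Let $f_n=f_{\xi_n,h_n}$ with $h_n\to0$. It
is enough to find a subsequence along which $\|C_\phi f_n\|_\Psi\to0$.

Put $g_n=|f_n^*|/\beta$. By \eqref{test} and $\Delta^0$, one has
$\int_\T\Psi(g_n)\,dm\to0$; in particular $g_n\to0$ in measure. If $G\ge0$ is
bounded, then $\Psi(G+g_n/2)\le\frac12\Psi(2G)+\frac12\Psi(g_n)$, so Vitali's
theorem gives $\int_\T\Psi(G+g_n/2)\,dm\to\int_\T\Psi(G)\,dm$. We can thus
choose $n_1<n_2<\cdots$ inductively so that
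\[
\int_\T\Psi\Big(\frac{g_{n_1}+\dots+g_{n_k}}2\Big)\,dm<1
\qquad\text{for every }k .
\]
Then $Je_k=f_{n_k}$ defines an operator $J\colon c_0\to H^\Psi$ of norm at most
$2\beta$. A weakly compact operator on $c_0$ is compact, because its adjoint is
weakly compact with values in $\ell^1$, which has the Schur property. So
$C_\phi J$ is compact. Since $(e_k)$ is weakly null,
$\|C_\phi f_{n_k}\|_\Psi\to0$.\qed

Let $M^\Psi$ be the space of measurable $g$ on $\T$ with
$\int_\T\Psi(A|g|)\,dm<\infty$ for all $A>0$. The operator $C_\phi$ is
\emph{order bounded into $M^\Psi$} if some $g\in M^\Psi$ satisfies
$|(C_\phi f)^*|\le g$ almost everywhere, for each $f$ in the unit ball of
$H^\Psi$.

\begin{corollary}[\cite{LLQR}, Theorem 3.24]
If $\Psi\in\Delta^2$, conditions {\rm(a), (b), (c)} are also equivalent to each
of the following:
\begin{itemize}
\item[\rm(d)] $C_\phi$ is weakly compact on $H^\Psi$;
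\item[\rm(e)] $m(1-|\phi^*|<h)=O\big(1/\Psi(A\Psi^{-1}(1/h))\big)$ as $h\to0$,
for every $A>0$;
\item[\rm(f)] the function $Y=\Psi^{-1}\big(1/(1-|\phi^*|)\big)$ belongs to
$M^\Psi$;
\item[\rm(g)] $C_\phi$ is order bounded into $M^\Psi$.
\end{itemize}
\end{corollary}

\noindent{\bf Proof.} Corollary~\ref{weak} gives (a) $\Leftrightarrow$ (d).

(c) $\Rightarrow$ (e). Let $A\ge1$ and $t=\Psi^{-1}(1/h)$. For small $h$,
\eqref{cover}, (c) and $\Delta^2$ give
$m(1-|\phi^*|<h)\le5\Psi(t)/\Psi(\alpha At)\le5/\Psi(At)$.

(e) $\Rightarrow$ (f). Let $A>0$ and $B=\e^2A$. By (e),
$m(Y>t)=O\big(1/\Psi(\alpha Bt)\big)=O\big(1/\Psi(Bt)^2\big)$ as $t\to\infty$.
By \eqref{elem},
$\int_\T\Psi(AY)\,dm\le\int_0^\infty t^{-1}\Psi(Bt)\,m(Y>\e t)\,dt$. The last
integrand is bounded near $0$ and is $O(t^{-2})$ at infinity.

(f) $\Rightarrow$ (g). One has $|\phi^*|<1$ almost everywhere, and
\eqref{growth} shows that $g=2Y$ is suitable.

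(g) $\Rightarrow$ (b). Let $h_n\to0$ and $\xi_n\in\T$; passing to a
subsequence, we may assume $\xi_n\to\xi$. Then $f_{\xi_n,h_n}\to0$ pointwise on
$\overline\D\setminus\{\xi\}$, and $\phi^*\ne\xi$ almost everywhere. By
dominated convergence,
$\int_\T\Psi(A|f_{\xi_n,h_n}\circ\phi^*|)\,dm\to0$ for every $A>0$. Hence
$\|C_\phi f_{\xi_n,h_n}\|_\Psi\to0$.\qed

\end{document}
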